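\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm,geometry,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}{Question}

\newcommand{\Ilhd}{I^\lhd}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mfn}{\mathfrak{n}}

\begin{document}

\title{On virtual automorphisms of just infinite pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reid has asked whether isomorphic open subgroups of a just infinite profinite group, not virtually abelian, must have the same index. For virtually pro-$p$ groups we prove that they do, unless the isomorphism has exponential growth, the fastest growth possible. It follows that the answer is positive for pro-$p$ groups whose open subgroups have finite obliquity. We also construct, for every prime $p$, a hereditarily just infinite pro-$p$ group that is not linear over any field and is open in a topologically simple locally compact group.
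\end{abstract}

\section{Introduction}

A profinite group is \emph{just infinite} if it is infinite and all its non-trivial closed normal subgroups are open. It is \emph{hereditarily just infinite} if its open subgroups are all just infinite. Reid \cite{ReiEnd} showed that a profinite group with finitely many open subgroups of each index cannot be isomorphic to a proper open subgroup of itself, unless it has an infinite abelian normal subgroup. His proof splits off the contraction group of the self-embedding as a pronilpotent normal subgroup; Gl\"ockner and Willis \cite{GW} later showed that locally pro-$p$ contraction groups are nilpotent.

Conjugation in a totally disconnected, locally compact group need not carry a given compact open subgroup into itself. What it gives is an isomorphism between two open subgroups of that subgroup. In this two-sided situation the contraction group need be neither closed nor normal, and the methods above do not apply.

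\begin{defn}
A \emph{virtual automorphism} of a profinite group $G$ is an isomorphism $\theta: A \to B$ between open subgroups. We call $G$ \emph{index-stable} if $|G:A| = |G:B|$ for every such $\theta$.

The \emph{cores} of $\theta$ are the open normal subgroups $K_n$ of $G$ defined as follows. Put $K_0 = G$, and let $K_{n+1}$ be the largest normal subgroup of $G$ that lies in $K_n \cap A \cap B$ and is mapped into $K_n$ by both $\theta$ and $\theta^{-1}$. We say that $\theta$ has \emph{exponential growth} if there is $c>1$ with $\log|G:K_n| \ge c^n$ for all large $n$.
\end{defn}

The function $\log|G:K_n|$ is always bounded above by an exponential (Lemma \ref{cores}). For conjugation by a matrix over a local field, acting on a compact open subgroup of $\mathrm{SL}_d$, it grows at most linearly.

In \cite[Question 2]{ReiJI}, Reid asks whether a just infinite profinite group that is not index-stable must be virtually abelian. He proves this when one of the two subgroups is the whole group, and when the group has infinitely many distinct radicals. Our first theorem settles the virtually pro-$p$ case for all virtual automorphisms except those of exponential growth.

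\begin{thma}
Let $G$ be a just infinite virtually pro-$p$ group that is not virtually abelian, and let $\theta: A \to B$ be a virtual automorphism of $G$. If $\theta$ does not have exponential growth, then $|G:A| = |G:B|$.
\end{thma}

\begin{cor}\label{graphcor}
Let $L$ be a totally disconnected, locally compact group acting vertex-transitively on a connected locally finite graph. Suppose that a vertex stabiliser $G$ is compact and open, just infinite, virtually pro-$p$ and not virtually abelian. Let $F_n$ be the pointwise stabiliser of the ball of radius $n$ about that vertex. If $L$ is not unimodular, then there is $c>1$ with $\log|G:F_n| \ge c^n$ for all large $n$.
\end{cor}

\paragraph{Example} The analogous statement for Lie algebras fails. For $p \ge 5$, let $W$ be the simple Witt algebra over $\bF_p$, with graded basis $e_{-1},\dots,e_{p-2}$. The automorphism $e_i \mapsto t^ie_i$ of $W \otimes \bF_p((t))$ multiplies Haar measure by $p^{-p(p-3)/2}$. So the just infinite Lie algebra $W \otimes t\bF_p[[t]]$ has isomorphic open subalgebras of different codimension. Our proof makes essential use of the action of a group on itself by conjugation.

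\medskip

The growth condition can be exchanged for conditions that do not mention $\theta$. We use the following measure of how far the normal subgroups are from forming a chain.

\begin{defn}[\cite{ReiJI}]
For an open subgroup $H$ of a profinite group $A$, let $\Ob_A(H)$ be the intersection of $H$ with all open normal subgroups of $A$ that are not contained in $H$. Let $\Ilhd_n(A)$ be the intersection of the open normal subgroups of index at most $n$, and put $\ob_A(n) = |A:\Ob_A(\Ilhd_n(A))|$.
\end{defn}

\begin{thmb}
Let $G$ be a just infinite virtually pro-$p$ group that is not virtually abelian, and let $A$ and $B$ be isomorphic open subgroups. Then $|G:A|=|G:B|$ in each of the following cases.
\begin{enumerate}[(i)]
\item $\ob_A(n) \le n^{1+o(1)}$ as $n \to \infty$.
\item $\ob_A(n)$ is bounded by a polynomial in $n$, and $\log|A:\gamma_k(A)|$ is not bounded by a polynomial in $k$.
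\end{enumerate}
\end{thmb}

An infinite pro-$p$ group of finite obliquity, in the sense of Klaas, Leedham-Green and Plesken \cite{KLP}, is just infinite and has $\ob(n) = O(n)$; see \cite{BGJMS} and \cite[Section 1]{ReiJI}. We therefore obtain the following.

\begin{cor}
Let $G$ be a pro-$p$ group all of whose open subgroups have finite obliquity. Then $G$ is virtually abelian or index-stable.
\end{cor}

Our last theorem concerns how many virtual automorphisms a hereditarily just infinite group can have. Barnea, Ershov and Weigel \cite{BEW} studied which of these groups are open subgroups of topologically simple groups. The examples there come from isotropic algebraic groups over local fields, and we know of no non-linear example in the literature. Free pro-$p$ groups are open in simple groups \cite{BELRVW}, but they are not just infinite.

\begin{thmc}
For every prime $p$ there is a hereditarily just infinite pro-$p$ group $U$ that is not linear over any field, even as an abstract group, and is an open subgroup of a topologically simple, second countable, locally compact group.
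\end{thmc}

Theorems A and B are both deduced from Theorem \ref{main}. Its proof alternates between applying $\theta$ to a filtration and averaging the result over $G$. The averaging step is modelled on the use of strict convexity in Kempf's theory of instability \cite{Kem}. The group in Theorem C is generated by elementary matrices over a monomial algebra. It is known that uniformly recurrent words give just infinite monomial algebras \cite{BBL}, and algebras that contain matrix rings over their own ideals appear in Bartholdi's work \cite{Bar}. Our commutator calculations are in the style of Bass \cite{Bas} and Tits \cite{Tit}. Willis \cite{Wil} built simple groups, with other local structures, as increasing unions of compact open subgroups.

We fall short of a full answer in two respects. Reid's question remains open for virtual automorphisms of exponential growth. Also, the simple group in Theorem C is not compactly generated, so it does not belong to the class studied in \cite{CRW}. By Theorem A, a negative answer to the following would make every hereditarily just infinite pro-$p$ group index-stable or virtually abelian.

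\begin{que}
Can a hereditarily just infinite pro-$p$ group have a virtual automorphism of exponential growth?
\end{que}

\section{Preliminaries and general remarks}

Subgroups of profinite groups are closed, homomorphisms are continuous, and logarithms are to base $p$. Commutators are left-normed, with $[g,h] = ghg^{-1}h^{-1}$. When a profinite group $G$ is fixed and $H$ is open in $G$, we write $\ell(H) = \log|G:H|$.

\begin{lem}[{\cite[Theorem A]{ReiJI}, extending \cite{BGJMS}}]\label{obl}
If $G$ is just infinite and $H$ is open in $G$, then only finitely many open normal subgroups of $G$ are not contained in $H$. In particular $\Ob_G(H)$ is open.
\end{lem}

\begin{lem}\label{lcs}
Let $G$ be just infinite and not virtually abelian, and let $Z$ be an open normal pro-$p$ subgroup. Then $\gamma_k(Z)$ is open and $\ell(\gamma_k(Z)) \ge k-1$ for all $k \ge 1$.
\end{lem}

\begin{proof}
If $Z$ were nilpotent, its centre would be a non-trivial, hence open, abelian normal subgroup of $G$. So each $\gamma_k(Z)$ is non-trivial, and therefore open. The series descends strictly because $Z$ is pro-$p$.
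\end{proof}

\begin{lem}\label{cores}
The cores of a virtual automorphism $\theta: A \to B$ are open, and $\ell(K_n)$ grows at most exponentially.
\end{lem}

\begin{proof}
The subgroup $\theta^{-1}(K_n \cap B)$ is normal in $A$. So it has at most $|G:A|$ conjugates in $G$, each of index at most $|G:A||G:K_n|$. The same applies to $\theta(K_n \cap A)$, with $B$ in place of $A$. The intersection of $K_n$ with all these conjugates is $K_{n+1}$, so $\ell(K_{n+1})$ is bounded by a fixed affine function of $\ell(K_n)$.
\end{proof}

We will use two standard facts about a commutator $[H_1,\dots,H_k]$ of normal subgroups of a group. First, it distributes over products of normal subgroups in each entry. Second, deleting an entry can only enlarge it. For $k=1$ the commutator is $H_1$ itself.

The next lemma is a form of the Zassenhaus lemma. Let $\Lambda$ be a finite subset of $[0,1]$ containing $0$ and $1$. A subset $\Sigma$ of $\Lambda^2$ is an \emph{up-set} if $(a,b) \in \Sigma$ implies $(a',b') \in \Sigma$ for all $(a',b') \in \Lambda^2$ with $a' \ge a$ and $b' \ge b$.

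\begin{lem}\label{two}
Let $K$ be an open normal subgroup of a profinite group $X$. Let $(W_a)_{a \in \Lambda}$ and $(W'_b)_{b \in \Lambda}$ be descending chains of normal subgroups of $X$ containing $K$. For an up-set $\Sigma$, put
\[ N_\Sigma = K\prod_{(a,b) \in \Sigma} (W_a \cap W'_b). \]
Then there are numbers $m(a,b) \ge 0$ such that $\log|N_\Sigma:K| = \sum_{(a,b) \in \Sigma} m(a,b)$ for every up-set $\Sigma$.
\end{lem}

\begin{proof}
Write $W_{a+}$ for the term following $W_a$, with $W_{1+} = K$, and similarly for $W'$. Put
\[ D = (W_{a+} \cap W'_b)(W_a \cap W'_{b+}), \qquad m(a,b) = \log|W_a \cap W'_b : D|. \]
By induction on $|\Sigma|$, it is enough to show that $N_\Sigma \cap W_a \cap W'_b = D$ whenever $\Sigma$ and $\Sigma \cup \{(a,b)\}$ are distinct up-sets.

Clearly $D \le N_\Sigma \cap W_a \cap W'_b$. Every $(a',b') \in \Sigma$ has $a' > a$ or $b' > b$, so $N_\Sigma \le W_{a+}W'_{b+}$. Suppose that $uv \in W_a \cap W'_b$ with $u \in W_{a+}$ and $v \in W'_{b+}$. Then $v \in W_a$ and $u \in W'_b$, so $uv \in D$.
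\end{proof}

\section{Weights and averaging}

In this section $X$ is an open normal subgroup of a profinite group $G$.

\begin{defn}
A \emph{weight} on $X$ is a function $w: X \to [0,1]$ such that $W_s = \{x \in X \mid w(x) \ge s\}$ is an open normal subgroup of $X$ for all $s \in [0,1]$. Its \emph{mass} is
\[ \mu(w) = \int_0^1 \log|X:W_s| \, ds \ \ge 0. \]
Let $\rho > 0$ and let $N$ be an open normal subgroup of $G$. We call $w$ \emph{$(\rho,N)$-small} if
\[ [W_{s_1},\dots,W_{s_k}] \le N \quad \text{whenever } s_1 + \dots + s_k > \rho. \]
\end{defn}

A weight is constant on the cosets of $W_1$, so it takes finitely many values. Since entries can be deleted from a commutator, smallness need only be checked when all the $s_i$ are positive. We denote the level subgroups of $w'$ and $w''$ by $W'_s$ and $W''_s$.

A pointwise average of weights is not usually a weight. Nevertheless, weights can be averaged at no cost in mass.

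\begin{prop}\label{average}
If there is a $(\rho,N)$-small weight of mass $\mu_0$ on $X$, then there is one that is invariant under conjugation by $G$.
\end{prop}

\begin{proof}
Choose an open normal subgroup $K$ of $G$ on which the given weight equals $1$. Let $\mcK$ be the set of $(\rho,N)$-small weights of mass $\mu_0$ that equal $1$ on $K$, regarded as a non-empty subset of $[0,1]^{X/K}$. For $w \in \mcK$ put
\[ \eta(w) = \int_0^1 2s \log|W_s:K| \, ds. \]
As $X$, $K$ and $N$ are normal in $G$, conjugation by $G$ preserves $\mcK$ and $\eta$.

Among functions on $X/K$, being a weight is a closed condition. If two weights differ by at most $\delta$ everywhere, then $W_s \le W'_{\max(s-\delta,0)}$ for all $s$. It follows that $\mu$ and $\eta$ are continuous. It also follows that smallness is a closed condition, because the inequality $\sum s_i > \rho$ is strict. So $\mcK$ is compact and $\eta$ attains a minimum on it. It suffices to prove that the minimum is attained only once.

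Let $w,w' \in \mcK$, and let $\Lambda$ consist of $0$, $1$ and all values of $w$ and $w'$. Apply Lemma \ref{two}. Since $W_0 = W'_0 = X$, we have $W_s = N_{\{a \ge s\}}$ and $W'_s = N_{\{b \ge s\}}$. Define a weight $w''$ by
\[ W''_s = N_{\{a+b \ge 2s\}} \qquad (0 \le s \le 1). \]
Integrating the formula of Lemma \ref{two} gives
\[ \mu(w) = \log|X:K| - \sum m(a,b)\,a, \qquad \eta(w) = \sum m(a,b)\,a^2. \]
The same formulae hold for $w'$ with $b$ in place of $a$, and for $w''$ with $(a+b)/2$ in place of $a$. Hence $\mu(w'') = \mu_0$ and
\begin{equation}\label{convex}
\eta(w'') = \frac{\eta(w)+\eta(w')}{2} - \frac14\sum m(a,b)(a-b)^2.
\end{equation}

Next suppose that $\sum s_i > \rho$. The commutator $[W''_{s_1},\dots,W''_{s_k}]$ is a product of commutators
\[ [W_{a_1} \cap W'_{b_1},\dots,W_{a_k} \cap W'_{b_k}] \quad \text{with } a_i + b_i \ge 2s_i. \]
For each of these, $\sum a_i > \rho$ or $\sum b_i > \rho$, so it lies in $N$. Thus $w'' \in \mcK$.

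If $w$ and $w'$ both minimise $\eta$, then (\ref{convex}) forces $m(a,b) = 0$ for $a \ne b$. By Lemma \ref{two}, $N_{\{a \ge s,\, b \ge s\}}$ then has index $1$ in both $W_s$ and $W'_s$. So $w = w'$.
\end{proof}

\section{A monomial algebra and its elementary group}

This section is needed only for Theorem C. For $i \ge 1$, let $\omega(i) \in \{0,1\}$ be the parity of the $2$-adic valuation of $i$. For $0 \le i \le j$, write $\omega(i,j]$ for the word $\omega(i+1)\cdots\omega(j)$, and call such words \emph{factors}.

\begin{lem}\label{word}
\begin{enumerate}[(i)]
\item If $i \not\equiv 0 \pmod{2^k}$, then $\omega(i)$ depends only on $i$ modulo $2^k$. Consequently each factor occurs in every sufficiently long factor.
\item If $n \ge 2^{k+1}$, then the word $\omega(i,i+n]$ determines $i$ modulo $2^k$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion of (i) is clear. It shows that $\omega(i,j]$ recurs with period $2^k$ once $2^k > j$.

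For (ii), suppose that $i'-i$ has valuation $r < k$. The interval $(i,i+n]$ contains an integer $j$ of valuation $r+1$. Then $j+i'-i$ has valuation $r$, so $\omega(i,i+n] \ne \omega(i',i'+n]$.
\end{proof}

We work in the ring of matrices over $\bF_p$ with rows and columns indexed by $0,1,2,\dots$ and finitely many non-zero entries in each column. For a word $u$, let $T_u$ have entry $1$ at $(i,j)$ if $\omega(i,j] = u$, and $0$ elsewhere. Then $T_uT_v = T_{uv}$. Let $R_n$ be the span of the $T_u$ with $|u| = n$, and put
\[ R = \prod_{n \ge 0} R_n, \qquad J^m = \prod_{n \ge m} R_n, \qquad S = T_0 + T_1. \]
So $R$ is a profinite ring of upper triangular matrices, and $S^n$ has entry $1$ exactly at the positions $(i,i+n)$.

Let $M_k$ be the ring of block diagonal matrices whose blocks have size $2^k$ and are all equal. It is a full matrix ring, with matrix units $F^k_{ab}$ for $0 \le a,b < 2^k$, and $M_k \subseteq M_{k+1}$. Let $\mcA$ be the ring generated by $R$ and all the $M_k$.

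\begin{lem}\label{ring}
Let $m \ge 1$.
\begin{enumerate}[(i)]
\item For each $x \in \mcA$ there is $m'$ with $xJ^{m'} + J^{m'}x \subseteq J^m$.
\item If $x \in \mcA$ is non-zero, then $S^rxS^n \ne 0$ for all $r,n \ge 0$.
\item Let $f \in R$ be non-zero. The closed span of the elements $T_vfT_{v'}$ with $|v|,|v'| \ge m$ contains $J^{m'}$ for some $m'$. If $f$ is homogeneous, their span contains $R_n$ for all large $n$.
\item The ideal of $\mcA$ generated by $J^m$ is $\mcA$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The matrices having this property for all $m$ form a ring containing $R$. So we may take $x = F^k_{ab}$. Let $u$ be a factor with $|u| \ge 3 \cdot 2^k$. By Lemma \ref{word}(ii), all pairs $(i,j)$ with $\omega(i,j] = u$ have the same value of $i$ modulo $2^k$. If this value is not $b$, then $xT_u = 0$.

If it is $b$, then $xT_u$ has entry $1$ exactly at the corresponding positions $(i-b+a,j)$. The letters added or removed lie at positions not divisible by $2^k$. Hence $u' = \omega(i-b+a,j]$ does not depend on the occurrence chosen. As $|u'| \ge 2^{k+1}$, every occurrence of $u'$ arises in this way. Thus $xT_u = T_{u'}$, with $|u'| > |u| - 2^k$. Multiplication on the right is treated in the same way.

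(ii) Right multiplication by $S^n$ shifts the columns, so $xS^n \ne 0$. For large $n$ this matrix lies in $R$, by (i). It then has non-zero entries in infinitely many rows, by Lemma \ref{word}(i), so $S^rxS^n \ne 0$. The case of smaller $n$ follows.

(iii) Suppose first that $f \in R_d$. Let its $(i,j)$ entry be $\lambda \ne 0$, put $u = \omega(i,j]$, and choose $k$ with $2^k > j$. Let $v$ be a factor of length at least $\max(m,2^{k+1})$ that ends at a position congruent to $i$ modulo $2^k$. By Lemma \ref{word}, every occurrence of $v$ is followed by $u$. So $T_vf = \lambda T_{vu}$.

Every long enough factor has the form $v_1vuv_2$ with $|v_2| \ge m$, and $T_{v_1vuv_2} = \lambda^{-1}T_{v_1v}fT_{v_2}$. This proves the homogeneous case. The general case follows by applying this to the lowest term of $f$ and approximating successively.

(iv) If $2^k > m$ and $u = \omega(0,m]$, then $F^k_{00}T_u = F^k_{0m}$. This is a non-zero element of the simple ring $M_k$, which contains $1$.
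\end{proof}

We now pass to $3 \times 3$ matrices over $\mcA$. Write $r_{[ij]}$ for the matrix with $r$ in position $(i,j)$ and zeros elsewhere. For $i \ne j$ put $e_{ij}(r) = 1 + r_{[ij]}$. If $i,j,k$ are distinct, then
\begin{equation}\label{stein}
[e_{ij}(r),e_{jk}(s)] = e_{ik}(rs).
\end{equation}
We use the following closed subgroups of $\GL_3(R)$, where $m \ge 1$:
\begin{itemize}
\item $E$ is topologically generated by all $e_{ij}(r)$ with $r \in R$;
\item $L_m$ is topologically generated by all $e_{ij}(r)$ with $r \in J^m$;
\item $P_m$ is the pro-$p$ group of matrices congruent to $1$ modulo $J^m$;
\item $D_m$ is the diagonal subgroup of $P_m$, and $Q_m = \overline{[P_m,P_m]}$.
\end{itemize}
Gaussian elimination, together with the fact that $D_m$ normalises $L_m$, gives $P_m = L_mD_m$. In particular $L_m \unlhd P_m$.

\begin{lem}\label{open}
We have $L_{4m} \le Q_{2m} \le L_m$, and these subgroups are open in $E$.
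\end{lem}

\begin{proof}
The first inclusion follows from (\ref{stein}). For $a,b \in J^m$, elimination applied to $e_{12}(a)e_{21}(b)$ shows that
\[ \diag(1+ab,(1+ba)^{-1},1) \in L_m. \]
The same holds for any other pair of coordinates. The elements $1+ab$ topologically generate $1+J^{2m}$. Hence the three coordinate subgroups of $D_{2m}$ have the same image in $P_m/L_m$. They commute with one another, so this image is abelian. It is also the image of $P_{2m} = L_{2m}D_{2m}$. Therefore $Q_{2m} \le L_m$.

The subgroup $Q_{2m}$ is normal in $\GL_3(R)$. For $d \in D_{4m}$ and $r \in R$, we have $[d,e_{ij}(r)] \in L_{4m}$. So the open subgroup $E \cap P_{4m}$ of $E$ has central image in $E/Q_{2m}$. By Schur's theorem, $E/Q_{2m}$ has finite commutator subgroup. That subgroup is dense by (\ref{stein}), so $E/Q_{2m}$ is finite. As $m$ is arbitrary, all three subgroups are open in $E$.
\end{proof}

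\begin{lem}\label{normal}
Let $N$ be a non-trivial closed subgroup of $P_1$ that is normalised by $L_m$. Then $N \ge L_{m'}$ for some $m'$.
\end{lem}

\begin{proof}
Let $\mfn_d$ be the group of $3 \times 3$ matrices $x$ over $R_d$ such that some element of $N$ is congruent to $1+x$ modulo $J^{d+1}$. Put $\mfn = \bigoplus_{d \ge 1} \mfn_d$, which is non-zero. It is closed under Lie brackets with $r_{[ij]}$, for $i \ne j$ and $r$ homogeneous of degree at least $m$.

We first find a non-zero homogeneous element $f_{[ij]} \in \mfn$ with $i \ne j$. Take $0 \ne x \in \mfn_d$. Suppose that $x$ is not diagonal, say $x_{21} \ne 0$. With $r = S^m$ we have
\[ [r_{[13]},[r_{[32]},[r_{[12]},x]]] = -(r^2x_{21}r)_{[12]}, \]
which is non-zero by Lemma \ref{ring}(ii).

Suppose instead that $x$ is diagonal, say with $x_{11} \ne 0$. Choose $k$ with $2^k > d$. By Lemma \ref{ring}(ii), there is a factor $u$ of length at least $\max(m,2^{k+1})$ with $x_{11}T_u \ne 0$. The non-zero rows of $T_u$ lie in a single class $a$ modulo $2^k$. Those of $T_ux_{22}$ lie in the class $a$, and those of $x_{11}T_u$ in the class $a-d$. So $[x,(T_u)_{[12]}] = (x_{11}T_u - T_ux_{22})_{[12]}$ is non-zero.

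For distinct $i,j,k$, brackets take $f_{[ij]}$ to $(fr)_{[ik]}$ and to $(rf)_{[kj]}$. These two kinds of move alternate around a hexagon through the six off-diagonal positions. So any position can be reached using between one and three moves of each kind. Hence $\mfn$ contains $(T_vfT_{v'})_{[ij]}$ for all $i \ne j$ and $|v|,|v'| \ge 3m$. By Lemma \ref{ring}(iii), there is $n \ge m$ such that each $\mfn_d$ with $d \ge n$ contains all off-diagonal matrices over $R_d$.

This gives $P_d = (N \cap P_d)P_{d+1}D_d$ for $d \ge n$. By induction and compactness, $P_n = (N \cap P_n)D_n$. Put $a = S^n$. Then $N$ contains an element $g = e_{12}(a)\diag(d_1,d_2,d_3)$ with all $d_i \in 1+J^n$. With $b = d_2ad_3^{-1}$, we have
\[ [g,e_{23}(a)] = e_{13}(ab)e_{23}(b-a), \qquad [e_{21}(a),[g,e_{23}(a)]] = e_{23}(a^2b). \]
So $N$ contains $e_{23}(a^2b)$, and $a^2b \ne 0$ because its lowest term is $S^{3n}$. By (\ref{stein}), the same hexagon of moves can now be carried out in $N$ itself. Lemma \ref{ring}(iii) then gives $L_{m'} \le N$ for some $m'$.
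\end{proof}

\section{Main theorems}

Until the proof of Theorem C, let $G$ be just infinite, virtually pro-$p$ and not virtually abelian. Let $\theta: A \to B$ be a virtual automorphism with $|G:A| \ne |G:B|$. The statements to be proved are symmetric in $\theta$ and $\theta^{-1}$, so we may assume that $\Delta = \ell(A) - \ell(B)$ is positive. For every open subgroup $H$ of $A$ we have
\begin{equation}\label{shift}
\ell(\theta(H)) = \ell(H) - \Delta.
\end{equation}

Choose an open normal pro-$p$ subgroup $X$ of $G$ with $X \le B$. Then choose an open normal subgroup $Y$ of $G$ with $Y \le X \cap \theta^{-1}(X)$. Put $Z = \Ob_G(Y)$; this is an open normal subgroup of $G$ by Lemma \ref{obl}. For an open normal subgroup $N$ of $G$, let $\Theta(N)$ be the normal closure of $\theta(N \cap Y)$ in $G$.

The following theorem says that a bounded number of applications of $\Theta$ divides depth in the lower central series by $4$.

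\begin{thm}\label{main}
There is an integer $t \ge 1$ with the following property. For every $k \ge 1$ there is $i$ with $0 \le i < t$ such that
\[ \gamma_k(Z) \le \Theta^i(\gamma_{4k}(Z)). \]
\end{thm}

\begin{proof}
Put $h = \log|X:Y|$. Since $\theta(Y) \le X$, equation (\ref{shift}) gives $h \ge \Delta$. Put
\[ \varepsilon = \frac{\Delta}{2h}, \qquad M = \lceil 8/\varepsilon \rceil, \qquad V = \gamma_M(Z). \]
By Lemma \ref{lcs}, $V$ is open. Choose $t$ with $t\Delta/2 > \log|X:V|$. None of these choices involves $k$.

Now fix $k$. Put $\rho = \varepsilon k/2$ and $N_i = \Theta^i(\gamma_{4k}(Z))$, and suppose that $\gamma_k(Z) \not\le N_i$ for all $i < t$. For $0 \le i \le t$ we will construct a $G$-invariant $(\rho,N_i)$-small weight $w_i$ on $X$ with
\[ \mu(w_i) \le \log|X:V| - i\Delta/2. \]
For $i = t$ this is a contradiction, since mass is non-negative.

Let $w_0$ be the indicator function of $V$; its mass is $\log|X:V|$. If $s_1,\dots,s_j \in (0,1]$ have sum greater than $\rho$, then $j > \rho$, and so $Mj > 4k$. The corresponding commutator is $\gamma_j(V) \le \gamma_{Mj}(Z) \le N_0$. Thus $w_0$ is $(\rho,N_0)$-small.

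Suppose that $w = w_i$ has been constructed, where $i < t$. Its level subgroups $W_s$ are open and normal in $G$. If $W_\varepsilon \not\le Y$, then $Z \le W_\varepsilon$ by the definition of $Z$. Since $k\varepsilon > \rho$, smallness would then give $\gamma_k(Z) \le \gamma_k(W_\varepsilon) \le N_i$, contrary to assumption. Therefore
\begin{equation}\label{inside}
W_s \le Y \quad \text{for all } s \ge \varepsilon.
\end{equation}

Define $w'(x) = w(\theta^{-1}(x))$ for $x \in \theta(Y)$, and $w'(x) = 0$ for all other $x \in X$. For $s>0$ we have $W'_s = \theta(W_s \cap Y)$. This is an open subgroup of $X$, and it is normal in $B$, hence in $X$. So $w'$ is a weight. If positive numbers $s_1,\dots,s_j$ have sum greater than $\rho$, then
\[ [W'_{s_1},\dots,W'_{s_j}] \le \theta(N_i \cap Y) \le N_{i+1}. \]
Thus $w'$ is $(\rho,N_{i+1})$-small.

By (\ref{shift}), $\log|X:W'_s| = \log|X:W_s \cap Y| - \Delta$ for $s>0$. Intersecting with $Y$ adds at most $h$ to the logarithm of the index. By (\ref{inside}), it adds nothing when $s \ge \varepsilon$. Hence
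\[ \mu(w') \le \mu(w) + \varepsilon h - \Delta = \mu(w) - \Delta/2. \]
Proposition \ref{average} applied to $w'$ now supplies $w_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We must show that $\theta$ has exponential growth. The intersection of the cores $K_n$ is mapped into itself by $\theta$, so by (\ref{shift}) it is not open. Hence $Z \not\le K_{n_0}$ for some $n_0$.

If $N \le K_{n+1}$ is open and normal in $G$, then $\Theta(N) \le K_n$. By Theorem \ref{main}, the inclusion $\gamma_{4k}(Z) \le K_{n+t}$ therefore implies $\gamma_k(Z) \le K_n$. By induction on $j$,
\[ \gamma_{4^j}(Z) \not\le K_{n_0+tj} \qquad (j \ge 0). \]
So the image of $Z$ in $G/K_{n_0+tj}$ is a $p$-group of class at least $4^j$, and $\ell(K_{n_0+tj}) \ge 4^j$. Since the cores form a descending chain, $\theta$ has exponential growth.
\end{proof}

\begin{proof}[Proof of Corollary \ref{graphcor}]
Choose $g \in L$ outside the kernel of the modular function. Conjugation by $g$ is an isomorphism from $G \cap g^{-1}Gg$ to $G \cap gGg^{-1}$, and these subgroups have different indices in $G$. Let $r$ be the distance by which $g$ moves the base vertex. Induction on $n$ gives $F_{rn} \le K_n$, and Theorem A applies.
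\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that the indices differ, and keep the notation above. Let $C \ge 1$ be any constant such that $\ob_A(n) \le n^C$ for all large $n$; then the same bound holds for $\ob_B$. We claim that there is $c \ge 0$ with
\begin{equation}\label{distort}
\ell(\Theta(N)) \ge \ell(N)/C - c
\end{equation}
for all open normal subgroups $N$ of $G$. By enlarging $c$, we need only consider $N$ of large index.

The subgroup $H = \theta(N \cap Y)$ is normal in $B$, and $|B:H| \ge |G:N|/|G:A|$. Let $n$ be the largest integer with $n^C < |B:H|$. Then $\ob_B(n) < |B:H|$, so $H$ cannot contain $\Ob_B(\Ilhd_n(B))$. It follows that $H \le \Ilhd_n(B)$.

The chief factors of $G$ inside $X$ are simple $\bF_p[G/X]$-modules, so they have order at most $q = p^{|G:X|}$. Hence there is an open normal subgroup $N'$ of $G$ with $N' \le X$ and $n/q \le |B:N'| \le n$. Now $H \le \Ilhd_n(B) \le N'$, so $\Theta(N) \le N'$. This proves (\ref{distort}).

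Put $f(k) = \ell(\gamma_k(Z))$. Theorem \ref{main} and (\ref{distort}) give $f(k) \ge C^{-t}f(4k) - tc$ for all $k$. Therefore
\[ f(4^j) = O\big((j+1)C^{tj}\big). \]
On the other hand, $f(4^j) \ge 4^j - 1$ by Lemma \ref{lcs}. So $C \ge 4^{1/t}$. Since $t$ does not depend on $C$, this contradicts (i).

The same estimate shows that the increasing function $f$ is polynomially bounded. As $Z \le A$, we have $\log|A:\gamma_k(A)| \le f(k)$. This contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem C]
We use the notation of Section 4. Put $U = E \cap P_1$, an infinite pro-$p$ group that is open in $E$. Every open subgroup of $U$ contains some $L_m$. By Lemmas \ref{normal} and \ref{open}, its non-trivial closed normal subgroups are open. So $U$ is hereditarily just infinite. No $L_m$ is abelian, so $U$ is not virtually abelian, and its centre is trivial.

\emph{Non-linearity.} Suppose that $U$ embeds in $\GL_d(F)$ for a field $F$. Since $U$ contains the infinite elementary abelian $p$-group $e_{12}(J^1)$, the field $F$ has characteristic $p$. So the elements of $p$-power order in $U$ have bounded order.

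Given $k \ge 1$, put $n = 2^{k+1}+1$. Let $x$ have entry $1$ at $(i,i+n)$ for all $i \not\equiv -1 \pmod{2^k}$, and $0$ elsewhere. By Lemma \ref{word}(ii), $x \in R_n$. Also $x^{2^k} = 0$ and $x^{2^k-1} \ne 0$. So the order of $1+x$ is a power of $p$ and is at least $2^k$. The matrix $\diag(1+x,(1+x)^{-1},1)$ is a product of elementary matrices over $R$, and so lies in $U$. As $k$ is arbitrary, this is a contradiction.

\emph{The locally compact group.} Let $\Gamma$ be the subgroup of $\GL_3(\mcA)$ generated by $E$ and all $e_{ij}(x)$ with $x \in \mcA$. Take $g \in \Gamma$ and $m \ge 2$. By Lemma \ref{ring}(i), conjugation by $g$ maps some $P_{m'}$ continuously into $P_m$. It therefore maps $Q_{m'}$ into $Q_m$.

By Lemma \ref{open}, the groups $Q_m$ with $m \ge 2$ form a base of neighbourhoods of $1$ in $E$. So $\Gamma$ has a group topology in which $E$ is a compact open subgroup. By (\ref{stein}), $\Gamma$ is generated by $E$ and the countable sets $e_{ij}(\bigcup_k M_k)$. Hence $\Gamma$ is second countable.

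\emph{Simplicity.} Let $N$ be a closed normal subgroup of $\Gamma$. Suppose first that $N \cap U \ne 1$. Then $N$ contains some $L_m$. By (\ref{stein}), the set $\{x \in \mcA \mid e_{ij}(x) \in N\}$ is an ideal of $\mcA$ that does not depend on $(i,j)$. By Lemma \ref{ring}(iv), it is all of $\mcA$. The matrices $e_{ij}(x)$ generate a dense subgroup of $\Gamma$, so $N = \Gamma$.

Suppose now that $N \cap U = 1$, and let $g \in N$. For large $m$ we have $[g,L_m] \le N \cap U = 1$. So $g$ commutes with $r_{[ij]}$ for all $r \in J^m$ and $i \ne j$. Comparing entries and using Lemma \ref{ring}(ii), we find that $g = \diag(z,z,z)$, where $z$ commutes with $J^m$.

Given $x \in \mcA$, take $n \ge m$ with $xS^n \in J^m$. Then $zxS^n = xS^nz = xzS^n$, so $zx = xz$ by Lemma \ref{ring}(ii). Thus $z$ is central in $\mcA$, and $g$ is central in $\Gamma$.

The centre $Z(\Gamma)$ meets $U$ trivially. So $\Gamma/Z(\Gamma)$ is a topologically simple, second countable, locally compact group that contains $U$ as an open subgroup.
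\end{proof}

Finally, we justify the statement in the introduction that $\Gamma/Z(\Gamma)$ is not compactly generated. Let $\Gamma_k$ be generated by $E$ and the $e_{ij}(M_k)$. These are open subgroups, and they form an increasing chain with union $\Gamma$. The entries of any element of $\Gamma_k$, and of its inverse, are block upper triangular for blocks of size $2^k$. The centre consists of scalar matrices. So if $e_{12}(x) \in \Gamma_kZ(\Gamma)$, then $x$ is block upper triangular too. This fails for suitable $x \in M_{k+1}$, and hence each $\Gamma_kZ(\Gamma)$ is a proper subgroup of $\Gamma$.

\end{document}
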